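# Estimating the Size of the Union of Sets in Streams with Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

A Delphic set is a set that can be counted, sampled and tested for membership efficiently. Meel, Vinodchandran and Chakraborty (PODS 2021) estimated the size of the union of a stream of $M$ Delphic sets in polylogarithmic space and update time, and left streams with deletions open. Bhore, Bringmann, Chan and Wang (SoCG 2026) asked whether polylogarithmic bounds remain possible under deletions.

We show that they do not, and we determine the time–space trade-off up to polylogarithmic factors. With update time $T$, the optimal space is

$$\tilde\Theta(M)\ \text{ for } T\le M^{1/2},\qquad \tilde\Theta(M^2/T^2)\ \text{ for } M^{1/2}\le T\le M^{2/3},\qquad \tilde\Theta(M^{2/3})\ \text{ for } T\ge M^{2/3},$$

provided the universe is a sufficiently large polynomial in $M$ and $T$. The lower bound is unconditional and holds even for polylogarithmic approximation factors. The matching algorithm is the first to use sublinear space. It assumes that a deletion states when its set was inserted, and the lower bound grants this information too.

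For Klee's measure problem with deletions, we also give an algorithm whose cost is polylogarithmic in $M$ and subexponential in the dimension.

## 1 Introduction

Volumes of unions of boxes, the coverage of a test suite and the number of models of a DNF formula are all sizes of unions of implicitly given sets. Meel, Vinodchandran and Chakraborty [MVC21] treated these problems together, by assuming only that each set answers three kinds of queries. This paper studies their setting when sets can also be deleted.

We call $Z$ an *$(\varepsilon,\delta)$-approximation* of $F$ if $\Pr[|Z-F|\le\varepsilon F]\ge1-\delta$. The notation $\tilde O$ hides factors polynomial in $\log M$, $\log|\Omega|$, $1/\varepsilon$ and $\log(1/\delta)$.

### Delphic Sets with Deletions

**Definition 1.1.** A *Delphic set* $S\subseteq\Omega$ is given by a name $\nu$ of $O(\log|\Omega|)$ bits. The following queries take $O(\log|\Omega|)$ time.

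1. $\mathsf{Size}(\nu)$ returns $|S|$.
2. $\mathsf{Member}(\nu,x)$ tells whether $x\in S$.
3. $\mathsf{Sample}(\nu,\omega)$, for $\omega\in(0,1]$, returns the $\lceil\omega|S|\rceil$-th element of $S$ in some fixed unknown order.

A uniform seed $\omega$ gives a uniform sample, and repeating the seed repeats the sample. As in [BBCW26], a name acts as a pointer that can be stored and queried later. The algorithm is not given a list of names, and a query on a string that is not a name returns $\bot$.

**Problem 1.2.** A stream has at most $M$ updates. The update at time $t$ is one of the following:

- $\mathsf{Insert}(\nu)$, which inserts a Delphic set $S_t$;
- $\mathsf{Delete}(\nu,t')$, which cancels the insertion of $\nu$ made at time $t'<t$ and not yet cancelled.

The sets that are never cancelled are the *survivors*. Using only the three queries, estimate the size $F$ of their union.

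#### Motivation

Tests are retired from suites, and objects leave spatial databases. Extending the sampling framework to deletions is one of the directions posed in [MVC21]. Bhore et al. [BBCW26] obtained polylogarithmic update time under deletions, but with linear space. Their Question 2 asks whether space, update time and query time can all be polylogarithmic. They answer it positively for sliding windows and for convex bodies of constant dimension.

### 1.1 Our Results

Define

$$\Phi(M,T)=\min\bigl\{M,\ \max\{M^2/T^2,\ M^{2/3}\}\bigr\}.$$

**Theorem 1.3.** There is a constant $C$ such that the following holds for all large $M$. Let $\alpha\ge2$, $T\ge1$, $\Lambda\ge M$ and $|\Omega|\ge\Lambda^7$. Suppose an algorithm for Problem 1.2 makes at most $T$ queries per insertion and at most $\Lambda$ queries in total, and outputs a value in $[F/\alpha,\alpha F]$ with probability at least $2/3$. Then it uses at least $\Phi(M,T)/(\alpha\log M)^C$ bits of memory.

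The theorem allows unlimited computation and a free random tape, and it counts only the memory kept between updates. Deletions and the final estimate are limited only by $\Lambda$.

Taking $\Lambda$ polynomial in $M$ answers the question of [BBCW26] negatively. It also shows that the linear space of their dynamic algorithm is optimal up to polylogarithmic factors, even if the update time is relaxed to $\sqrt M$.

**Theorem 1.4.** For every $T\ge1$, there is an algorithm for Problem 1.2 that outputs an $(\varepsilon,\delta)$-approximation of $F$. Its worst-case update time is $\tilde O(T)$. Its space, and its time to produce the estimate, are $\tilde O(\Phi(M,T))$.

The two bounds match up to polylogarithmic factors in $M$ when $\log|\Omega|$ is polylogarithmic in $M$. In particular, the best common bound on space and update time is $\tilde\Theta(M^{2/3})$.

**Remark 1.5.** Stored names, repeatable samples and insertion times only strengthen the algorithm. So Theorem 1.3 also holds without them, and in particular in the model of [MVC21]. The sublinear bounds of Theorem 1.4 use all three.

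Theorem 1.3 concerns query access. It covers every algorithm when a set is supplied as a list and a bit vector on a random-access tape, since each probe is then a query. It does not cover algorithms that exploit a short description of the set.

#### Klee's Measure Problem

Here the sets are axis-parallel boxes in $[\Delta]^d$. Theorem 1.4 gives space and update time $M^{2/3}\cdot\mathrm{poly}(d,\log\Delta,\log M,1/\varepsilon,\log(1/\delta))$. The algorithm of Tirthapura and Woodruff [TW12] is polylogarithmic in $M$, but its update time is $(\log\Delta)^{O(d)}$, as explained in [MVC21]. By using the descriptions of the boxes, we reduce the exponent to about its square root.

**Theorem 1.6.** The size of the union of a stream of boxes in $[\Delta]^d$ with deletions can be $(\varepsilon,\delta)$-approximated in space and expected update time

$$2^{O\left(\sqrt{d\log(2d\log\Delta)}\right)}\cdot\mathrm{poly}(d,\log\Delta,\log M,1/\varepsilon,\log(1/\delta)).$$

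Deletions need not state insertion times.

### 1.2 Techniques

**The algorithm.** Suppose $F\le V$ for a known $V$. Sparse recovery solves the problem if there are few survivors. Sampling points on arrival solves it if the inserted sets bring little new volume. We route each set to one of these two tools.

The algorithm stores a small random collection of inserted sets and estimates how much of each new set they leave uncovered. If almost nothing is uncovered, sample points account for the set. Otherwise its name goes into a sparse recovery structure. Few sets of the second kind can survive. If many did, they would overlap heavily inside a union of size $V$, and the random collection would have covered them.

**The lower bound.** In our instances any two sets are equal or disjoint, so queries amount to equality tests. There are three kinds of sets: members of large *color classes*, *loners* that equal no other set, and members of small *gadgets* of equal sets. There are slightly more than $T$ colors, so the algorithm can recognize the kind of only a small fraction of the sets.

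Everything is then deleted except $K\approx\min\{T,M/T\}$ gadgets and somewhat fewer colors. The bound $K\lesssim M/T$ keeps the algorithm from comparing two members of a gadget while they arrive. The surviving colors add little to the union. However, they contain about $MK/T$ sets, and these conceal the gadgets.

The answer depends on how many gadgets had any member inserted. We choose the insertions so that logarithmically many members of a gadget reveal nothing about this. The main step shows that the memory state is, with high probability, a low-degree function of which members are disguised as colored sets. Hypercontractivity then bounds each term. Finally, $\sigma$ bits of memory support only about $\sigma$ useful comparisons per update, which gives the floor $M^{2/3}$.

**Organization.** Section 2 discusses related work and Section 3 collects tools. Section 4 proves Theorems 1.4 and 1.6. Section 5 proves Theorem 1.3, with two lemmas deferred to the appendix. Section 6 lists open problems.

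## 2 Related Work

The three-query model goes back to Karp, Luby and Madras [KLM89]. Bringmann et al. [BLNRW25] proved that their offline query complexity is optimal. For insertion-only streams, the algorithm of [MVC21] was made independent of $M$ in [MCV22] and improved in [NVG+24]. Fractional moments are studied in [BCGK26]. The last two papers show that certain lower bounds for explicitly described sets would separate complexity classes. That obstacle does not arise under query access.

For streams of single elements, deletions cost only polylogarithmic factors, because elements can be hashed [KNW10]. Hashing extends to sets whose elements of a given hash value can be listed quickly, such as DNF terms [PVBM21] and convex bodies of constant dimension [BBCW26]. Theorem 1.6 follows this pattern, with a separate hash function for each shape of box. Theorem 1.3 shows that the three queries cannot substitute for hashing.

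Our first algorithm charges each point to the last set containing it, as [MVC21] does. Its random collection resembles the sample-and-prune method of [KMVV13].

Our communication game is related to Boolean hidden matching and hypermatching [GKKRW07, VY11], and we use hypercontractivity in the manner of those papers and of [BRW08]. The gadgets come from approximate inclusion–exclusion [LN90], through Špalek's explicit dual polynomial for OR [Špa08]. Moment matching was used for distinct elements in [RRSS09]. The new feature of our game is that the sender can also query the hidden structure adaptively.

## 3 Notations and Preliminaries

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. We use Markov's, Chebyshev's and Chernoff's inequalities, and the following facts.

**Theorem 3.1** ([MVC21]). The size of the union of at most $M$ Delphic sets can be $(\varepsilon,\delta)$-approximated in $\tilde O(1)$ space and $\tilde O(1)$ time per set.

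**Theorem 3.2** (Hypercontractivity; see [O'D14, Theorem 9.21]). If $P$ is a real polynomial of degree at most $e$ in independent uniform bits and $q\ge2$, then $\|P\|_q\le(q-1)^{e/2}\|P\|_2$.

**Lemma 3.3** (Sparse recovery; see [Gan07]). A multiset of integer keys can be maintained under insertions and deletions in $k$ words and constant time per update, up to factors polynomial in the key length, $\log M$ and $\log k$. If at most $k$ distinct keys remain, they are recovered in time nearly linear in $k$ with probability $0.99$.

*Proof.* Hash the keys into $2k$ buckets with $O(\log 2k)$ independent pairwise independent functions. Each bucket keeps the number of its keys, their sum and the sum of their squares. A nonempty bucket has one distinct key exactly when these satisfy Cauchy–Schwarz with equality. With probability $0.99$, every key is alone in some bucket. ∎

**Lemma 3.4.** Suppose that for each power of two $V$ there is an algorithm that outputs $F\pm\varepsilon V/8$ with probability at least $3/4$ whenever $F\le V$. Then $\tilde O(1)$ parallel copies of these algorithms give an $(\varepsilon,\delta)$-approximation of $F$.

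*Proof.* Use all $V\in\{1,2,4,\dots,2^{\lceil\log|\Omega|\rceil}\}$. Take medians, so that with probability $1-\delta$ all guesses $V\ge F$ are accurate. Scan the guesses downwards and return the first estimate that is at least $3V/8$, or $0$ if there is none. Moving past $V$ implies $F<V/2$, so every guess examined is accurate. Stopping at $V$ implies $F\ge V/4$, so the error is at most $\varepsilon F$. ∎

**Lemma 3.5** (following [Špa08]). Let $k\ge1$ and $c\ge2$ be integers, and let $w=ck^2$. There are distributions $D_0,D_1$ on $\{0,1\}^w$ that have the same marginal on every set of at most $k$ coordinates, with $D_1(0^w)=0$ and $D_0(0^w)\ge1-7/c$.

*Proof.* Let $Z=\{0,1\}\cup\{ci^2:i\in[k]\}$ and $u(z)=\prod_{z'\in Z\setminus\{z\}}(z-z')^{-1}$. By Lagrange interpolation, $\sum_z u(z)p(z)=0$ for every polynomial $p$ of degree at most $k$. The values $u(0)$ and $u(1)$ have opposite signs, and

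$$\left|\frac{u(ci^2)}{u(0)}\right|=\frac{1}{ci^2-1}\cdot\frac{2(k!)^2}{(k-i)!\,(k+i)!}\le\frac4{ci^2}.$$

These ratios sum to at most $7/c$. Choose the overall sign so that $u(0)>0$. The positive and negative parts of $u$ have equal mass.

To sample $D_0$, draw $z$ in proportion to the positive part and output a uniform string of weight $z$. Define $D_1$ likewise from the negative part. Given $z$, the probability of a pattern on at most $k$ coordinates is a polynomial in $z$ of degree at most $k$. So the marginals agree. ∎

## 4 The Algorithms

### 4.1 Delphic Sets

We prove Theorem 1.4. For $T<\sqrt M$, store the surviving names and apply Theorem 3.1 at the end. For $T>M^{2/3}$, use the algorithm for $T=M^{2/3}$. So assume $\sqrt M\le T\le M^{2/3}$, and write $\Phi=M^2/T^2$. Then $T\le\Phi$ and $M/T\le\Phi$.

By Lemma 3.4, it suffices to fix a guess $V\ge F$ and achieve additive error $\varepsilon V$ with probability $3/4$. Empty sets and sets larger than $V$ are ignored, since the latter cannot survive. A copy that exceeds its space or time budget stops and outputs $0$. The resource bounds therefore hold in the worst case, including for wrong guesses.

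Set

$$H=\lceil\log(M/T)\rceil,\qquad v_h=V/2^h,\qquad p_h=2^h/\Phi,\qquad q=\frac{400}{\varepsilon^2V},$$

and let $\kappa$ be a large constant times $\log M$. Note that $p_h\le1$ for $h<H$.

For each level $h<H$, the algorithm stores independent uniform seeds $\omega_{h,1},\dots,\omega_{h,\lceil\kappa2^h\rceil}$ and a list $R_h$ of sets, initially empty. Let $W_h(t)$ be the union of the sets added to $R_0,\dots,R_{h-1}$ strictly before time $t$. Entries of $R_h$ are never removed. Seeds and Poisson variables are generated with $\tilde O(1)$ bits of precision, which changes probabilities negligibly.

> **Algorithm 1: $\mathsf{Classify}(t,\nu)$**
>
> For $h=0,\dots,H-1$:
> 1. With probability $p_h$, add $(t,\nu)$ to $R_h$ and return *stored*.
> 2. Let $n_h=\lceil\kappa|S_t|/v_h\rceil$. Compute the fraction $f$ of the points $\mathsf{Sample}(\nu,\omega_{h,i})$, $i\le n_h$, that lie outside $W_{h+1}(t)$. For each point, scan $R_0,\dots,R_h$ in this order and stop at the first hit.
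> 3. If $f\cdot|S_t|>3v_h/8$, return *exposed*.
>
> Return *hidden*.

A set *reaches level $h$* if iteration $h$ begins for it. Hidden sets reach level $H$. Stored and exposed sets are called *visible*.

The class of $S_t$ can be recomputed at any later time from $(t,\nu)$. First look for $t$ in the lists. If it is absent, repeat steps 2 and 3 using only the entries older than $t$.

> **Algorithm 2: $\mathsf{Turnstile\text{-}Estimator}$**
>
> **Insertion at time $t$.** Classify $S_t$.
> 1. If it is visible, insert $(t,\nu)$ into a sparse recovery structure of capacity $\tilde O(\Phi)$.
> 2. If it is hidden, increment the counter of every existing record whose point lies in $S_t$.
> 3. If it is stored or hidden, draw $\mathrm{Poisson}(q|S_t|)$ fresh samples from $S_t$. For each sample $x\notin W_H(t)$, create a *record* $(t,x)$ with counter $0$.
>
> **Deletion of $S_t$.** Recompute its class.
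> 1. If it is visible, delete $(t,\nu)$ from the sparse recovery structure.
> 2. If it is hidden, discard its records, and decrement the counter of every record $(t',x)$ with $t'<t$ and $x\in S_t$.
>
> **Output.** Recover the visible survivors. Let $Z_1$ be an $(\varepsilon/2,0.01)$-approximation of the size of their union, from Theorem 3.1. Call a record *active* if it belongs to a hidden set and has counter $0$, or belongs to a stored set and has a positive counter. Let $Y$ be the number of active records whose point lies in no visible survivor. Return $Z_1+Y/q$.

The analysis uses two independence properties. First, the collection of sets reaching level $h$ is determined by the coins and seeds of levels below $h$. Second, $W_{h+1}(t)$ is determined by these and the coins of level $h$, so it is independent of the seeds of level $h$.

**Claim 4.1.** With probability $0.99$, the following hold for all $t$ and $h$.

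- **(a)** If $S_t$ reaches level $h$, then $|S_t\setminus W_h(t)|\le v_h$. If it is exposed at level $h$, then $|S_t\setminus W_{h+1}(t)|>v_h/4$.
- **(b)** $|R_h|=O(\kappa2^hT^2/M)$.
- **(c)** In every test at level $h$, and for every $h'\le h$, only $O(\kappa2^{h-h'})$ of the samples lie outside $W_{h'}(t)$.

*Proof.* Condition on everything that determines $W_{h+1}(t)$. The number of samples outside this set is binomial, and step 3 compares it with a threshold $\theta\ge3\kappa/8$. Its mean exceeds $4\theta/3$ if $|S_t\setminus W_{h+1}(t)|>v_h/2=v_{h+1}$. Its mean is at most $2\theta/3$ if $|S_t\setminus W_{h+1}(t)|\le v_h/4$. So each test errs with probability $e^{-\Omega(\kappa)}$. Together with $|S_t|\le v_0$, this gives (a).

For (b), $|R_h|$ is dominated by a binomial variable of mean $Mp_h=2^hT^2/M\ge1$. For (c), given the bound of (a) at level $h'$, the expected count is at most $n_h\min\{1,v_{h'}/|S_t|\}\le\kappa2^{h-h'}+1$. Chernoff and union bounds finish the proof. ∎

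Summing (b) shows that $O(\kappa T)$ sets are stored in total.

**Claim 4.2.** Except with probability $0.02$, Claim 4.1 holds and there are $\tilde O(\Phi)$ visible survivors.

*Proof.* Let $U$ be the union of the survivors. For $x\in U$, let $N_{h,x}$ count the sets $S_t$ that reach level $h$ and satisfy $x\in S_t\setminus W_{h+1}(t)$.

Fix the randomness of the lower levels. The sets that reach level $h$ and contain $x$ then form a fixed sequence, and each is stored independently with probability $p_h$. None after the first stored one is counted. Hence $\mathbb E N_{h,x}\le1/p_h$, and

$$\mathbb E\sum_{h<H}\frac4{v_h}\sum_{x\in U}N_{h,x}\le\sum_{h<H}\frac{4V}{v_hp_h}=4H\Phi.$$

By (a), each exposed survivor contributes at least $1$ to the quantity inside the expectation. Markov's inequality bounds their number by $400H\Phi$. The stored sets add $O(\kappa T)=\tilde O(\Phi)$. ∎

**Correctness.** Fix the classification of all sets. For each stored or hidden $S_t$ and each $x\in S_t\setminus W_H(t)$, the number of records $(t,x)$ created is an independent $\mathrm{Poisson}(q)$ variable. Whether such a record would be active at the end depends only on the pair $(t,x)$. Its counter is the number of hidden survivors that contain $x$ and were inserted after $t$.

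Fix a point $x$. Let $t_0$ be the first time a stored set contains $x$, with $t_0=\infty$ if there is none. The possible pairs for $x$ are $(t_0,x)$, if $t_0$ is finite, and $(t,x)$ for hidden $S_t\ni x$ with $t<t_0$. Let $t^*$ be the insertion time of the last hidden survivor containing $x$.

- If $t^*$ does not exist, no pair is active.
- If $t^*>t_0$, only $(t_0,x)$ is active.
- If $t^*<t_0$, only $(t^*,x)$ is active.

So $Y$ is Poisson with mean $qF_2$, where $F_2\le V$ counts the points covered by a hidden survivor and by no visible one. Thus $\mathrm{Var}(Y/q)\le\varepsilon^2V^2/400$, and $|Y/q-F_2|\le\varepsilon V/2$ with probability $0.99$. Since $Z_1$ estimates $F-F_2$ within $\varepsilon V/2$, the total error is at most $\varepsilon V$.

**Space and Update Time Complexity.** Assume Claim 4.1. The expected number of records ever created is at most

$$q\Bigl(\sum_{h<H}|R_h|\,v_h+Mv_H\Bigr)=qV\cdot O(\kappa HT^2/M+T)=\tilde O(T).$$

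So there are $\tilde O(T)$ records with probability $0.99$. The lists, seeds, records and sparse recovery structure then take $\tilde O(\Phi)$ space.

In a test at level $h$, only samples outside $W_{h'}(t)$ are checked against $R_{h'}$. By (b) and (c), this costs

$$O(\kappa2^{h-h'})\cdot O(\kappa2^{h'}T^2/M)=O(\kappa^2T)$$

queries. So classification takes $\tilde O(T)$ time, and so does updating the counters. With probability $0.99$, every insertion draws $\tilde O(1)$ Poisson samples, each checked against $O(\kappa T)$ stored sets.

Finally, there are $O(\varepsilon^{-2})$ active records with probability $0.99$, so the output takes $\tilde O(\Phi)$ time. All failure probabilities sum to less than $1/4$. This proves Theorem 1.4. ∎

### 4.2 Klee's Measure Problem

We prove Theorem 1.6. Assume $\Delta=2^L$ with $L\ge1$, and identify coordinates with $L$-bit strings. Split the coordinates into $m$ groups of size at most $b=\lceil d/m\rceil$. Write a point as $x=(x^1,\dots,x^m)$ and a box as $B=B^1\times\dots\times B^m$.

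The *type* of $B$ is $a=(\lfloor\log|B^j|\rfloor)_{j\in[m]}$. There are at most $\Gamma=(bL+1)^m$ types. Write $a_J=\sum_{j\in J}a_j$ and $|a|=a_{[m]}$. Order the types by $|a|$, breaking ties arbitrarily. Let $U_a$ be the union of the survivors of type $a$, and $U_{<a}$ the union of those of earlier types. Then

$$F=\sum_a|U_a\setminus U_{<a}|.$$

As before, fix a power of two $V\ge F$. Only types with $|a|\le\log V$ can survive.

For such a type, choose independent uniformly random affine maps over $\mathbb F_2$. The map $h_j$ acts on group $j$ and has $a_j$ output bits. The map $h_0$ acts on whole points and has $\log V-|a|$ output bits. Put

$$P=\{x: h_0(x)=0\text{ and }h_j(x^j)=0\text{ for all }j\in[m]\},\qquad Y_a=V\cdot|P\cap(U_a\setminus U_{<a})|.$$

Each point lies in $P$ with probability $1/V$, so $Y_a$ is unbiased.

**Correctness.** Two distinct points that agree on exactly the groups in $J$ both lie in $P$ with probability $2^{a_J}/V^2$.

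At most $V2^{-a_J}$ points of $U_a$ have a given restriction to $J$. Indeed, each such point lies in a box of type $a$. Varying its $J$-part within that box gives at least $2^{a_J}$ points of $U_a$, and different starting points give disjoint sets.

Summing over $J$ gives $\mathbb E Y_a^2\le(1+2^m)V^2$. Average $\rho=\lceil100\,\Gamma(1+2^m)/\varepsilon^2\rceil$ independent repetitions for each type, and add the averages. The variance of the result is at most $\varepsilon^2V^2/100$.

To compute it, we use one sparse recovery structure. When a box $B$ is inserted or deleted, consider each type $a$ not earlier than that of $B$, each repetition, and each $x\in B\cap P$. Insert or delete a key consisting of $a$, the repetition, $x$, and a bit saying whether $B$ has type $a$. At most $2\Gamma\rho$ distinct keys remain in expectation, so capacity $200\,\Gamma\rho$ suffices with probability $0.99$. The remaining keys determine every $Y_a$. Lemma 3.4 now applies.

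**Space and Update Time Complexity.** It remains to list $B\cap P$. Let $\lambda_j=|B^j|2^{-a_j}$. Since the type of $B$ is not later than $a$, we have $\prod_j\lambda_j\le2^m$. Order the groups by increasing $\lambda_j$. Every prefix product is then at most $2^m$.

An interval is covered by at most two dyadic intervals, each less than twice as long. So $B^j$ is covered by at most $2^b$ disjoint subcubes of total size at most $4^b|B^j|$. Gaussian elimination on these subcubes lists the zeros of $h_j$ in $B^j$, in polynomial space and expected time $4^b(1+\lambda_j)\,\mathrm{poly}(d,L)$.

Run these listings as nested loops in the chosen order, and test $h_0$ innermost. The $j$-th loop starts $\prod_{i<j}\lambda_i$ times in expectation, independently of $h_j$. The expected total time is therefore $2^{O(b+m)}\mathrm{poly}(d,L)$.

Over all types and repetitions, the cost is $2^{O(d/m+m\log(2dL))}$ times polynomial factors. Taking $m=\lceil\sqrt{d/\log(2dL)}\rceil$ proves the theorem. ∎

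## 5 The Lower Bound

### 5.1 A Communication Game

Set

$$N=\lfloor M/2\rfloor,\qquad r=\lceil\log N\rceil,\qquad c=\lceil702\alpha^2\rceil,\qquad w=4cr^2,\qquad n=\lfloor N/w\rfloor.$$

Take $D_0,D_1$ on $\{0,1\}^w$ from Lemma 3.5 with $k=2r$. For a parameter $T\ge1$, set

$$Q=wnT,\qquad g=\lceil51200\,w^4T\rceil,\qquad \ell=\min\Bigl\{g,\Bigl\lfloor\frac{n}{6400\,cw^2T}\Bigr\rfloor\Bigr\},\qquad K=cw\ell.$$

Note that $K\le n/(6400\,wT)$.

There are $wn$ *slots*, divided into $w$ *blocks* of $n$ slots. Each block has its own palette of $g$ colors, and the palettes are disjoint. Given $b_1,\dots,b_K\in\{0,1\}$, an instance is drawn as follows.

1. In each block, choose a uniformly random list of $K$ distinct slots. The $a$-th slots of the $w$ lists form *gadget* $a$. Their bits $X_i$ are drawn jointly from $D_{b_a}$.
2. Every other slot independently receives a uniform bit $X_i$. With probability $1/2$ it receives a uniform color from its palette, and otherwise it is a *loner*.
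3. In each palette $j$, a uniformly random set $L_j$ of $\ell$ colors is declared *live*.

Write $i\sim i'$ if the two slots are equal, lie in the same gadget, or have the same color. A slot is *kept* if it lies in a gadget or has a live color. Let $\mu_b$ be the distribution with all $b_a=b$.

Alice receives $X$. She adaptively makes at most $Q$ *tests* "is $i\sim i'$?" on distinct slots, and sends Bob a message of $\sigma\ge1$ bits. Bob knows $\sim$, the set of kept slots, and $X$ on all slots that are not kept. He outputs a bit. The players share randomness. Their *advantage* is

$$\Pr_{\mu_1}[\text{Bob outputs }1]-\Pr_{\mu_0}[\text{Bob outputs }1].$$

**Proposition 5.1.** For large $M$, advantage $1/4$ requires $\sigma\ge\min\{N,N^2/T^2\}/w^{O(1)}$.

*Proof.* If $\ell=0$, then $N\le w^{O(1)}T$ and there is nothing to prove. Otherwise put $\beta=n\ell/(8g)$, so that $\beta\ge\min\{N,N^2/T^2\}/w^{O(1)}$. We assume

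$$\sigma\le\frac{\beta}{256\,w^4}\tag{1}$$

and derive a contradiction. In particular, $n\ge\beta\ge256\,w^4$. By averaging, the protocol is deterministic.

#### Unlinking the gadgets

Let Alice's tests be answered as if every gadget slot were a loner. Bob's input is unchanged. Her run changes only if, under the new answers, she tests two slots of one gadget.

Condition on $X$, on the coloring with gadget slots shown as loners, and on the $K$ strings drawn for the gadgets. This fixes her run. The slot of gadget $a$ in block $j$ is then uniform among the uncolored slots of that block having the required bit, independently across blocks.

Except with probability $O(w)e^{-\Omega(n)}$, each block has at least $n/8$ uncolored slots of each bit. A fixed pair then lies in a common gadget with probability at most $K(8/n)^2$. So her run changes with probability at most $64QK/n^2+o(1)\le0.01+o(1)$.

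#### Limiting the positive answers

Fix a colored slot $i$ and everything except its color. Consider the run in which all tests involving $i$ are answered "no". Suppose that in this run $i$ is compared with $z\le g$ distinct colors of its palette.

In the true run, $i$ receives a "yes" with probability $z/g$. The two runs agree until that happens. So the expected number of tests involving $i$ is at least

$$\sum_{t=1}^z\Bigl(1-\frac{t-1}g\Bigr)\ge\frac z2.$$

Each test involves two slots. Summing over $i$, the expected number of slots that receive a "yes" is at most $4Q/g$.

Make Alice stop and send a fixed message as soon as more than $400Q/g$ slots have received a "yes". This happens with probability at most $0.01$. On every input, at most $R=400Q/g+2$ slots now receive a "yes". Put

$$\tau=\frac{8R}{n}\le\frac1{8w^3}.\tag{2}$$

After these two modifications the advantage is at least $1/5$.

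#### Isolating one gadget

Switch $b_1,\dots,b_K$ from $0$ to $1$, one at a time. Some switch changes the probability of output $1$ by at least $1/(5K)$. By averaging, this remains true for some fixing of the slots and bits of the other gadgets.

Let $V_j$ be the $n-K+1$ remaining slots of block $j$. The remaining gadget consists of independent uniform slots $y_j\in V_j$. Its bits $X_y=(X_{y_j})_j$ follow $D_b$. We write $\mathbb E_b$ and $\Pr_b$ for the two cases.

For the analysis, draw a uniform *shadow color* $c_j\in L_j$ for each $j$. For $I\subseteq[w]$, define *world $I$* as follows: $y_j$ is a loner for $j\in I$, and has color $c_j$ for $j\notin I$. Everything else, including $X$, is the same in all worlds.

Let $m_I$ be Alice's message in world $I$. Her actual message is $m_{[w]}$. Let $\varphi(m)\in\{0,1\}$ be Bob's output on message $m$ and his *actual* input. Then

$$\bigl|\mathbb E_1\varphi(m_{[w]})-\mathbb E_0\varphi(m_{[w]})\bigr|\ge\frac1{5K}.\tag{3}$$

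A test *touches* $j$ if it compares $y_j$ with another slot whose color is $c_j$. Its answer is "yes" exactly when $j\notin I$. Every test that touches no index has the same answer in all worlds.

**Claim 5.2.** For each $I$ and $b$, the probability that the run in world $I$ touches at least $r$ indices is at most $(w\tau)^r+4we^{-\Omega(n)}$.

*Proof.* Condition on $X$, on the coloring in world $I$, and on the string $X_y$, but not on the live colors. This fixes the run. Except with probability $4we^{-\Omega(n)}$, each $V_j$ contains at least $n/8$ loners of each bit and at least $n/8$ colored slots of each bit. Assume this holds.

Since $L_j$ is uniformly random, the prior of $c_j$ is uniform on the palette. Under our conditioning, the pairs $(y_j,c_j)$ are therefore independent across $j$, with the following laws.

- If $j\notin I$, then $y_j$ is uniform among the colored slots of $V_j$ with the required bit. Touching $j$ requires $y_j$ to receive a "yes". This has probability at most $8R/n=\tau$.
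- If $j\in I$, then $y_j$ is uniform among the loners of $V_j$ with the required bit, and $c_j$ is an independent uniform color. The expected number of tests involving $y_j$ is at most $16Q/n$. So $j$ is touched with probability at most $16Q/(ng)\le\tau$.

The indices are thus touched independently, each with probability at most $\tau$. Take a union bound over sets of $r$ indices. ∎

**Claim 5.3.** There are constants $a_I$, for $|I|<r$, with $\sum_I|a_I|\le(2w)^r$, such that for both values of $b$,

$$\Pr_b\Bigl[\varphi(m_{[w]})\ne\sum_{|I|<r}a_I\,\varphi(m_I)\Bigr]\le(w^2\tau)^r+4w^{r+1}e^{-\Omega(n)}.$$

*Proof.* There are at most $w^r$ sets $I$ with $|I|<r$. By Claim 5.2, except with the stated probability, fewer than $r$ indices are touched in each of these worlds. Fix such an outcome.

Simulate Alice without knowing $I$, and ask "is $j\in I$?" when $j$ is first touched. This is a decision tree computing the function $I\mapsto\varphi(m_I)$.

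Its depth is less than $r$. Otherwise, take a path with $r$ questions, and let $I$ consist of the indices answered positively among the first $r-1$. The run in world $I$ follows this path up to its $r$-th question, so it touches $r$ indices. This is a contradiction.

The function is therefore a multilinear polynomial of degree less than $r$ in the indicator vector of $I$. Möbius inversion gives

$$\varphi(m_{[w]})=\sum_{|J|<r}\ \sum_{I\subseteq J}(-1)^{|J\setminus I|}\varphi(m_I).$$

The right side has at most $(2w)^r$ terms. Collecting them defines the $a_I$. ∎

**Claim 5.4.** If $|I|<r$, then $|\mathbb E_1\varphi(m_I)-\mathbb E_0\varphi(m_I)|\le4(8w)^{-r}+we^{-\Omega(\beta)}$.

*Proof.* Condition on the live colors and on the coloring in world $\emptyset$. Let $B_j$ be the set of slots of $V_j$ with a live color in that world, and let $B=\bigcup_jB_j$. Every choice of $y_j\in B_j$ has the same likelihood. So the $y_j$ are independent and uniform on the $B_j$.

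Each of the other $n-K$ slots of $V_j$ lies in $B_j$ independently with probability $\ell/(2g)$. Hence all $|B_j|\ge\beta$, except with probability $we^{-\Omega(\beta)}$. Assume this holds.

Condition also on $y_j$ for $j\in I$, and on $X$ outside $B$. The law of everything we have conditioned on is the same for both values of $b$. Three facts now hold.

- The message $m_I$ is a function $m(X_B)$ of the bits on $B$ alone. The coloring in world $I$ does not depend on $y_j$ for $j\notin I$.
- The kept slots are $B$ and the other gadgets. So Bob's output is a function $\varphi_y(m)$ of $y$ and the message, with no other dependence on $X_B$.
- Given $y$, the string $X_B$ has density $2^wD_b(X_y)$ with respect to the uniform distribution.

For $A\subseteq[w]$, let $\chi_A(x)=(-1)^{\sum_{j\in A}x_j}$. Expand $2^w(D_1-D_0)=\sum_A\gamma_A\chi_A$. Here $\gamma_A=\mathbb E_{D_1}\chi_A-\mathbb E_{D_0}\chi_A$. Thus $|\gamma_A|\le2$, and $\gamma_A=0$ for $|A|\le2r$. The difference to be bounded equals

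$$\sum_{|A|>2r}\gamma_A\ \mathbb E_{X_B}\mathbb E_y\bigl[\chi_A(X_y)\,\varphi_y(m(X_B))\bigr],\tag{4}$$

where $X_B$ is now uniform and independent of $y$.

Fix $A$, and let $e=|A\setminus I|>r$. For each message $m$, define

$$P_m(X_B)=\mathbb E_y\bigl[\chi_{A\setminus I}(X_y)\,\varphi_y(m)\bigr].$$

This is a polynomial of degree at most $e$. It has at most $\prod_{j\in A\setminus I}|B_j|$ Fourier coefficients, each at most $\prod_{j\in A\setminus I}|B_j|^{-1}$ in absolute value. So $\|P_m\|_2\le\beta^{-e/2}$.

The factor $\chi_{A\cap I}(X_y)$ is a sign that does not depend on the free slots $y_j$. The expectation in (4) is therefore at most $\mathbb E\max_m|P_m|$ in absolute value. Theorem 3.2 with $q=\sigma+1$, followed by (1), gives

$$\mathbb E\max_m|P_m|\le\Bigl(\sum_m\|P_m\|_q^q\Bigr)^{1/q}\le2^{\sigma/q}\Bigl(\frac\sigma\beta\Bigr)^{e/2}\le2\,(16w^2)^{-e}.$$

At most $2^rw^e$ sets $A$ have $|A\setminus I|=e$. So (4) is at most $4\cdot2^r\sum_{e>r}(16w)^{-e}\le4(8w)^{-r}$ in absolute value. ∎

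#### Completing the proof

When the identity of Claim 5.3 fails, its two sides differ by at most $1+(2w)^r\le2(2w)^r$. By Claims 5.3 and 5.4, the left side of (3) is at most

$$(2w)^r\cdot4(8w)^{-r}+4(2w)^r(w^2\tau)^r+w^{O(r)}e^{-\Omega(w^4)}.$$

By (2), and since $r\le w$, this is at most $9\cdot4^{-r}\le9/N^2$ for large $M$. As $K\le N$, this contradicts (3). Proposition 5.1 follows. ∎

### 5.2 From Streams to the Game

Consider an algorithm as in Theorem 1.3 that uses $\sigma\ge1$ bits. Let $s=\Lambda^3$ and $u=\sigma+r+10$. We use the game with parameter $T'=\min\{T,u\}$, and number its slots $1,\dots,wn$.

**The stream.** Give the classes of $\sim$ uniformly random disjoint subsets of $\Omega$, each of size $s$. Each slot gets the set of its class, listed in an independent random order. It also gets a random name in $\Omega$, distinct from the other names and from all elements of the sets. The empty set has a special name.

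At time $i$, insert the set of slot $i$ if $X_i=1$, and the empty set otherwise. Afterwards, delete the set of every slot that has $X_i=1$ and is not kept. The stream has at most $M$ updates. Slot $i$ is always inserted at time $i$, so Bob's input determines which deletions occur and their insertion times.

Under $\mu_1$, every gadget has a survivor, so $F\ge Ks$.

Under $\mu_0$, the expected number of gadgets with a survivor is at most $7K/c$. There are $w\ell=K/c$ live colors. So with probability $0.99$,

$$F\le701Ks/c<Ks/\alpha^2.$$

Comparing the algorithm's output with $Ks/\alpha$ therefore distinguishes $\mu_1$ from $\mu_0$ with advantage at least $1/3-0.01$.

**The ideal oracle.** Let $\pi:[wn]\times\{0,\dots,s\}\to\Omega$ be a uniformly random injection. Call the values $\pi(i,\cdot)$ the *tokens* of slot $i$. In the ideal oracle, slot $i$ has name $\pi(i,0)$, size $s$, and $z$-th element $\pi(i,z)$. A membership query for $x$ in slot $j$ is answered "yes" exactly when $x=\pi(i,z)$ for some $z\ge1$ and some $i\sim j$.

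Given $\pi$, each query can be answered with at most one test. The following lemmas are proved in the appendix.

**Lemma 5.5.** For every instance of the game, the transcripts of the algorithm with the real and the ideal oracle have total variation distance $O(1/\Lambda)$.

**Lemma 5.6.** With the ideal oracle, except with probability $2^{-10}+o(1)$, the insertions require at most $wn\cdot u$ distinct tests.

*Proof of Theorem 1.3.* The players share $\pi$ and the algorithm's random tape. Alice simulates the insertions with the ideal oracle, remembering the answers to her tests. She stops if the algorithm exceeds its query bounds or if she needs more than $wnT'$ tests. Otherwise she sends the memory state. Bob simulates the deletions and the output, which he can do because he knows $\sim$.

By Lemmas 5.5 and 5.6, their advantage is at least $1/3-0.01-2^{-9}-o(1)>1/4$. Proposition 5.1 gives

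$$\sigma\ge\min\{N,\,N^2/T'^2\}/w^{O(1)}.$$

Since $T'\le T$, we get $\sigma\ge\min\{N,N^2/T^2\}/w^{O(1)}$. Since $T'\le u\le\sigma w$, we also get $\sigma\ge N^{2/3}/w^{O(1)}$. The larger of these is $\Phi(M,T)/w^{O(1)}$, and $w=O(\alpha^2\log^2M)$. ∎

**Remark 5.7.** The proof uses $T$ only through the total number of queries made during the initial insertions. It therefore covers amortized update time. It also covers expected amortized time: let Alice stop at $100$ times the expectation, which lowers the advantage by at most $0.02$.

## 6 Conclusion and Future Outlook

Without deletions, counting, sampling and membership queries suffice for polylogarithmic space. With deletions, they force nearly linear space up to update time $\sqrt M$, and the best space obtainable from more time is about $M^{2/3}$. Three questions remain.

**Deletions without insertion times.** Theorem 1.3 holds in this model and is tight for $T\le\sqrt M$. We do not know whether it is tight for larger $T$.

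**Boxes in high dimension.** Theorem 1.6 is subexponential in $d$, but not polynomial. By Theorem 1.3, an algorithm with cost polynomial in $d$ and $\log M$ cannot come from a general algorithm for Delphic sets.

**Several passes.** Our lower bound is for one pass. The trade-off with more passes is open.

## References

- [BBCW26] S. Bhore, K. Bringmann, T. M. Chan, Y. Wang. Dynamic and streaming algorithms for union volume estimation. SoCG 2026. arXiv:2602.16306.
- [BCGK26] A. K. Bal, S. Chakraborty, A. Ghosh, R. Kundu. Unlocking fractional moments in Delphic set streams. arXiv:2608.13126.
- [BLNRW25] K. Bringmann, K. G. Larsen, A. Nusser, E. Rotenberg, Y. Wang. Approximating Klee's measure problem and a lower bound for union volume estimation. SoCG 2025.
- [BRW08] A. Ben-Aroya, O. Regev, R. de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. FOCS 2008.
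- [Gan07] S. Ganguly. Counting distinct items over update streams. Theoretical Computer Science, 2007.
- [GKKRW07] D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
- [KLM89] R. M. Karp, M. Luby, N. Madras. Monte-Carlo approximation algorithms for enumeration problems. Journal of Algorithms, 1989.
- [KMVV13] R. Kumar, B. Moseley, S. Vassilvitskii, A. Vattani. Fast greedy algorithms in MapReduce and streaming. SPAA 2013.
- [KNW10] D. M. Kane, J. Nelson, D. P. Woodruff. An optimal algorithm for the distinct elements problem. PODS 2010.
- [LN90] N. Linial, N. Nisan. Approximate inclusion-exclusion. Combinatorica, 1990.
- [MCV22] K. S. Meel, S. Chakraborty, N. V. Vinodchandran. Estimation of the size of union of Delphic sets: achieving independence from stream size. PODS 2022.
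- [MVC21] K. S. Meel, N. V. Vinodchandran, S. Chakraborty. Estimating size of the union of sets in streaming model. PODS 2021. Revised version arXiv:2607.26997.
- [NVG+24] M. Nandi, N. V. Vinodchandran, A. Ghosh, K. S. Meel, S. Pal, S. Chakraborty. Improved streaming algorithm for the Klee's measure problem and generalizations. APPROX/RANDOM 2024.
- [O'D14] R. O'Donnell. Analysis of Boolean Functions. Cambridge University Press, 2014.
- [PVBM21] A. Pavan, N. V. Vinodchandran, A. Bhattacharyya, K. S. Meel. Model counting meets $F_0$ estimation. PODS 2021.
- [RRSS09] S. Raskhodnikova, D. Ron, A. Shpilka, A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. SIAM Journal on Computing, 2009.
- [Špa08] R. Špalek. A dual polynomial for OR. 2008.
- [TW12] S. Tirthapura, D. P. Woodruff. Rectangle-efficient aggregation in spatial data streams. PODS 2012.
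- [VY11] E. Verbin, W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.

## Appendix

Fix the instance of the game and the algorithm's random tape. All runs are cut off after $\Lambda$ queries, so they mention at most $2\Lambda$ strings.

Both oracles are built from a uniformly random injection into $\Omega$ with at most $2Ns$ arguments. Condition on some of its values, and on at most $2\Lambda$ strings not being among its other values. Any further string is then one of the unrevealed values with probability at most

$$p=4Ns/|\Omega|\le4\Lambda^{-3}.$$

**Proof of Lemma 5.5.** The real oracle can be generated from an injection $\rho$ and independent uniform permutations $\theta_i$ of $[s]$. The arguments of $\rho$ are the slots and the pairs (class, index). Slot $i$ has name $\rho(i)$ and $z$-th element $\rho([i],\theta_i(z))$, where $[i]$ is its class.

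Reveal all names at the start, and compare both oracles with a *lazy* oracle. It answers each new sample request $(i,z)$ with a uniform string that has not yet occurred, and repeated requests consistently. It says that $x$ belongs to slot $j$ exactly when $x$ was returned earlier for a slot $i\sim j$.

Each of the two oracles can be coupled to agree with the lazy one until one of the following happens.

1. A query mentions an unrevealed value of the injection.
2. In the real oracle, two different requests $(i,z)$ lead to the same argument of $\rho$.

Indeed, until then each new sample is uniform among the strings that have not occurred, and membership answers follow the lazy rule. In each query, the first event has conditional probability at most $2p$, and the second at most $\Lambda/(s-\Lambda)$. Summing over $\Lambda$ queries gives $O(1/\Lambda)$. ∎

**Proof of Lemma 5.6.** Fix a time $t$ and a memory state. Run the algorithm from this state on insertions $t,\dots,wn$. Reveal the tokens of all slots $i\ge t$ in advance. When a query first mentions a token of an earlier slot, reveal all tokens of that slot.

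The revealed information determines every answer. So each mentioned string reveals a new slot with conditional probability at most $p$. At least $u$ earlier slots are therefore mentioned with probability at most $(2\Lambda p)^u\le2^{-u}$.

Take a union bound over the at most $2^r$ times and the $2^\sigma$ states. Except with probability $2^{-10}$, the actual run has the following property for every $t$: fewer than $u$ slots $i<t$ have a token mentioned during insertions $t,\dots,wn$.

Next, reveal the tokens of each slot $j$ only at time $j$. The same estimate shows that, except with probability $2\Lambda p=o(1)$, no token of any slot is mentioned before its time.

A test on $i<j$ arises only from a query that mentions tokens of both slots. It is therefore made at time $j$ or later, and $i$ is one of the fewer than $u$ slots above for $t=j$. This gives at most $wn\cdot u$ distinct tests. ∎
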